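\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Db}{\overline{\mathbb{D}}}
\newcommand{\Tb}{\overline{\mathcal{T}}}
\newcommand{\SI}{\mathcal{SI}}
\newcommand{\HD}{\mathcal{H}(\mathbb{D})}
\newcommand{\w}{\mathbf{w}}
\newcommand{\x}{\mathbf{x}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title[A Coincidence Theorem for Separated Zeros]{A Coincidence Theorem for
Polynomials with Separated Zeros and the Linear Preservers of Convex and
Starlike Mappings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend Grace's theorem, in the form given to it by Walsh, to points of the
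unit disk that satisfy a separation condition of Suffridge's type. The extension
implies Suffridge's convolution theorem and answers a question of Lamprecht. In
the limit of large degree it shows that every value of a continuous linear
functional on the starlike functions is taken at a mapping with at most two
slits. It follows that a continuous linear operator preserves the convex
conformal mappings of the disk if, and only if, it sends the mappings onto
sectors and strips to convex mappings. We also treat finitely many functionals
at once, as well as polynomials with separated real zeros.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{lam12} Lamprecht predicted that the known convolution theorems for
polynomials with separated zeros are fragments of an undiscovered extension of
Grace's theorem. We will work with Walsh's formulation of that theorem for the
unit disk $\D$ (cf.\ \cite[Thm.~3.4.1b]{rahman}). A polynomial is
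\emph{multi-affine} if it has degree at most one in each variable.

\begin{theorem}[Grace \cite{grace}, Walsh \cite{walsh}]\label{thm:walsh}
Let $\Phi$ be a symmetric multi-affine complex polynomial in $n$ variables. For
all $w_1,\dots,w_n\in\Db$ there is an $\eta\in\Db$ with
$\Phi(w_1,\dots,w_n)=\Phi(\eta,\dots,\eta)$.
\end{theorem}

The symmetric multi-affine polynomials are exactly the functions
\begin{equation}\label{eq:phi}
\Phi(\w)=\Lambda(F_\w),\qquad F_\w(z):=\prod_{j=1}^n(1-w_jz),
\end{equation}
where $\Lambda$ is a linear functional on the space $\C_n[z]$ of polynomials of
degree $\le n$. Theorem~\ref{thm:walsh} thus determines the range of an
\emph{arbitrary} functional on the polynomials $F_\w$. This is why it leads to
the classification of all linear operators that preserve the location of zeros
in a circular domain (see \cite[Thm.~1.1]{rusch82} and \cite{bb}). Our aim is a
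theorem of the same generality for polynomials with separated zeros, and for
their limits, the starlike functions.

\subsection{Suffridge's theorem and its analogues}

Throughout, $0<\lambda<2\pi/n$. Let $\Tb_n(\lambda)$ be the class of polynomials
of degree $n$ whose zeros lie on $\T:=\partial\D$ at mutual angular distances
$\ge\lambda$. It contains
\[
Q_n(z):=Q_n(\lambda;z):=\prod_{j=1}^n\bigl(1+e^{i(2j-n-1)\lambda/2}z\bigr).
\]
We write $f*g$ for the coefficientwise (Hadamard) product.

\begin{theorem}[Suffridge \cite{suffridge}]\label{thm:suff}
If $g\in\C_n[z]$ and $Q_n*g\in\Tb_n(\lambda)$, then $F*g\in\Tb_n(\lambda)$ for
every $F\in\Tb_n(\lambda)$.
\end{theorem}

Lamprecht gave another proof in \cite{lam11}. In \cite{lam12} he found the
analogue for the class $\overline{\mathcal R}_n(q)$, $0<q<1$, of real-rooted
polynomials in $\R_n[x]$ in which any two zeros of the same sign have a ratio
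$\le q$ or $\ge1/q$, and for its subclass $\overline{\mathcal N}_n(q)$ of
polynomials without positive zeros. Leake and Ryder \cite{lr} then proved the
analogue, conjectured in \cite{bks}, for the class $\mathcal M_n(h)$ of
real-rooted polynomials in $\R_n[x]$ whose zeros are at least $h>0$ apart.

These results concern convolution operators, and their hypotheses put the second
factor in a class with separated zeros as well. In \cite{lam14} Lamprecht asked
for an extension of Grace's theorem that covers Theorem~\ref{thm:suff}. He
carried Theorem~\ref{thm:suff} over to certain classes
$\overline{\mathcal D}_n(\lambda)$ of polynomials with zeros in $\Db$, posed the
problem of describing their zero sets \cite[Problem~1]{lam14}, and named an
analogue of Theorem~\ref{thm:walsh} as a goal of such a description.

\subsection{Linear functionals on starlike functions}

Let $\HD$ be the space of analytic functions in $\D$, with locally uniform
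convergence. For $\beta>0$ let $\Pi_\beta$ consist of the functions
\[
f_\mu(z):=\exp\Bigl(-\int_\T\log(1-xz)\,d\mu(x)\Bigr),
\]
where $\mu$ is a positive measure of mass $\beta$. By the Herglotz formula, the
normalized starlike functions of order $\alpha<1$ are the functions $zf$ with
$f\in\Pi_{2-2\alpha}$. Likewise, $f$ is a \emph{convex mapping} (a conformal map
of $\D$ onto a convex domain) precisely when $f'(0)\ne0$ and
$f'/f'(0)\in\Pi_2$.

The convolution operators that preserve convex mappings were determined by
Ruscheweyh and Sheil-Small \cite{rss} in their proof of the P\'olya--Schoenberg
conjecture \cite{ps}. For general operators one needs the range of an arbitrary
functional on $\Pi_\beta$. Extreme point theory \cite{bmw} gives the convex hull
of this range. The duality theory of Ruscheweyh and Sheil-Small
\cite{rusch75,rusch82,sheil78} gives finite-dimensional test sets for the Kaplan
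classes $K(\alpha,\beta)$ with $\alpha,\beta\ge1$. Since
$\Pi_\beta=K(0,\beta)\subset K(1,\beta+1)$, it yields sufficient conditions for a
functional to omit a value on $\Pi_\beta$. To our knowledge, no
finite-dimensional test set for $\Pi_\beta$ itself has been found before.

\section{Main results}

\subsection{A coincidence theorem for separated points}

Let $\omega(w,\cdot)$ denote harmonic measure on $\T$ at $w\in\D$, and the unit
mass at $w$ if $w\in\T$. We call $w_1,\dots,w_m\in\Db$
\emph{$\lambda$-separated} if
\begin{equation}\label{eq:sep}
\sum_{j=1}^m\omega(w_j,J)\le1\quad\text{for every open arc $J\subset\T$ of
length $\lambda$.}
\end{equation}
For points on $\T$ this is Suffridge's condition. We let $\mathcal S_n(\lambda)$
be the set of all $F_\w$ with $\lambda$-separated $\w\in\Db^{\,n}$. An elementary
computation (Lemma~\ref{lem:descr}) shows that \eqref{eq:sep} describes the zero
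sets of Lamprecht's classes $\overline{\mathcal D}_n(\lambda)$.

Put
\[
S_m(\xi):=(\xi,e^{i\lambda}\xi,\dots,e^{i(m-1)\lambda}\xi).
\]
A $\lambda$-separated subset of $\T$ splits uniquely into maximal progressions of
this form. We call them its \emph{strings}; a string may be a single point. The
strings of a polynomial are those of its zero set.

\begin{theorem}\label{thm:main}
Let $\Phi$ be a symmetric multi-affine complex polynomial in $n$ variables, let
$\w\in\Db^{\,n}$, and suppose that $w_1,\dots,w_m$ are $\lambda$-separated, where
$0\le m\le n$.
\begin{enumerate}
\item If $m=n$, then $\Phi(\w)=\Phi(S_n(\xi))$ for some $\xi\in\Db$, or else
\[
\Phi(\w)=\Phi\bigl(S_k(\xi),S_{n-k}(\eta)\bigr)
\]
for some $0<k<n$ and $\xi,\eta\in\T$ for which the $n$ points on the right are
$\lambda$-separated.
\item If $m<n$, then $\Phi(\w)=\Phi(S_m(\xi),\eta,\dots,\eta)$ for some
$\xi,\eta\in\Db$.
\end{enumerate}
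\end{theorem}

The case $m=0$ is Theorem~\ref{thm:walsh}. The case $m=n-1$ is a coincidence form
of Theorem~\ref{thm:suff}, which we will derive from it. The essentially new case
is $m=n$, in which the exact range of every linear functional on
$\mathcal S_n(\lambda)$ is determined. One might expect that the first
alternative in (1) is enough. We will see that this is false for every $n\ge3$
and every $\lambda$.

\subsection{A two-slit theorem for starlike functions}

Let $\Pi_\beta^r$ be the set of those $f_\mu\in\Pi_\beta$ for which $\mu$ is
supported by at most $r$ points. Thus $\Pi_\beta^2$ consists of the functions
\[
(1-xz)^{-t}(1-yz)^{t-\beta},\qquad x,y\in\T,\quad 0\le t\le\beta,
\]
and for $f\in\Pi_2^r$ the function $zf$ maps $\D$ onto the complement of at most
$r$ radial slits.

\begin{theorem}\label{thm:slit}
Let $\beta>0$.
\begin{enumerate}
\item $\Lambda(\Pi_\beta)=\Lambda(\Pi_\beta^2)$ for every continuous linear
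functional $\Lambda:\HD\to\C$.
\item $\Lambda(\Pi_\beta)=\Lambda(\Pi_\beta^{6k+2})$ for every continuous linear
map $\Lambda:\HD\to\C^k$.
\end{enumerate}
\end{theorem}

The map $\mu\mapsto\Lambda(f_\mu)$ is not affine, so this is not an instance of
Carath\'eodory's theorem on convex hulls. Applied to $\Lambda_1-c\Lambda_0$,
Statement (1) also covers quotients $\Lambda_1/\Lambda_0$ whose denominator has no
zero on $\Pi_\beta$.

The number two in (1) is sharp for every $\beta$ (see Section~\ref{sec:limit}).
We do not claim that $6k+2$ is optimal, but the linear growth is. Indeed, the
coefficients of $z,\dots,z^k$ vanish for $1\in\Pi_\beta$, and by Vandermonde's
determinant they do not all vanish for any member of $\Pi_\beta^k$.

\subsection{Linear operators preserving convex and starlike mappings}

Call $\mathcal G\subset\HD$ \emph{linearly convex} if it is defined by a family of
conditions $\Lambda(f)\ne c$, with continuous linear functionals $\Lambda$ and
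$c\in\C$. For example, the univalent functions are defined by
$f(z)-f(\zeta)\ne0$ for $z\ne\zeta$, and the convex mappings by
\[
f'(z)\ne0,\qquad zf''(z)+(1-u)f'(z)\ne0\qquad(z\in\D,\ \Re u\le0).
\]
A linear equation $\Lambda(f)=c_0$ is expressed by $\Lambda(f)\ne c$ for all
$c\ne c_0$. In the same way one sees that the starlike functions of a given
order, the functions omitting a given set, and (by Lemma~\ref{lem:descr}) the
classes $\mathcal S_n(\lambda)$ are linearly convex.

\begin{theorem}\label{thm:op}
Let $L:\HD\to\HD$ be a continuous linear operator and let $\mathcal G$ be
linearly convex.
\begin{enumerate}
\item $L$ sends all convex mappings into $\mathcal G$ if, and only if, it does so
for the conformal maps of $\D$ onto strips and onto sectors of opening $\le\pi$.
\item $L$ sends all normalized starlike functions of order $\alpha<1$ into
$\mathcal G$ if, and only if, it does so for the functions
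\[
\frac{z}{(1-xz)^a(1-yz)^b},\qquad x,y\in\T,\quad a,b\ge0,\quad a+b=2-2\alpha.
\]
\item $L$ sends $\mathcal S_n(\lambda)$ into $\mathcal G$ if, and only if, it does
so for the polynomials $Q_n(\xi z)$, $\xi\in\Db$, and for those
$F\in\Tb_n(\lambda)$ with $F(0)=1$ that have two strings.
\end{enumerate}
\end{theorem}

Taking for $\mathcal G$ the class itself, we obtain a characterization of all
continuous linear preservers of each of these classes. In (1) it is not enough to
test the maps onto disks and half-planes.

\subsection{Linear sections and polynomials with real zeros}

The mechanism behind these results is the same on the circle and on the line.
For $F\in\C_n[z]$ put $F^*(z):=z^n\overline{F(1/\bar z)}$, and let $\SI_n$ be the
real vector space of all $F$ with $F=F^*$. A polynomial with $n$ zeros on $\T$ is
a complex multiple of an element of $\SI_n$. In $\overline{\mathcal R}_n(q)$ and
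$\overline{\mathcal N}_n(q)$ a string is a maximal geometric progression of
non-zero zeros with ratio $q$. In $\mathcal M_n(h)$ it is a maximal arithmetic
progression of zeros with difference $h$.

\begin{theorem}\label{thm:sections}
Let $\mathcal C$ be one of the classes $\Tb_n(\lambda)\cap\SI_n$,
$\overline{\mathcal R}_n(q)$, $\overline{\mathcal N}_n(q)$, $\mathcal M_n(h)$,
with $0$ included. Let $V$ be the ambient real space $\SI_n$ or $\R_n[x]$.
\begin{enumerate}
\item If a subspace of $V$ of codimension $d$ contains a non-zero member of
$\mathcal C$, then it contains one with at most $3d+2$ strings.
\item Let $\Lambda_0,\Lambda_1:V\to\C$ be real linear, and suppose $\Lambda_0$ has
no zero on $\mathcal C\setminus\{0\}$. Then every boundary point of the range of
$\Lambda_1/\Lambda_0$ on $\mathcal C\setminus\{0\}$ is attained at a polynomial
with at most two strings.
\end{enumerate}
\end{theorem}

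Without separation, results of type (1) are due to Riener and Schabert \cite{rs}
and to Debus, Riener, and Schabert \cite{drs}, with distinct zeros in place of
strings. Like them, we look for a line segment in the class through a given
polynomial. In their setting distinct zeros can be moved independently along
straight lines in $V$. Here this fails, because a linear perturbation that moves
two strings may compress one of them.

\subsection{Structure of the paper}

In Section~\ref{sec:strings} we use the Borsuk--Ulam theorem to find perturbations
that compress no string. In Section~\ref{sec:minimal} we deduce the form of
certain minimal polynomials and prove Theorem~\ref{thm:sections}.
Section~\ref{sec:disk} deals with separated points inside the disk. In
Section~\ref{sec:coincidence} we prove Theorem~\ref{thm:main} and derive
Suffridge's theorem from it. The limit cases, Theorems~\ref{thm:slit}
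and~\ref{thm:op}, are proved in Section~\ref{sec:limit}.

\section{Strings of Zeros and Line Segments}\label{sec:strings}

We begin with a lemma on the signs of certain rational functions. The way in
which the Borsuk--Ulam theorem produces alternating signs is familiar from
Ky Fan's lemma \cite{fan}.

\begin{lemma}\label{lem:signs}
Let $\alpha_1<\beta_1<\alpha_2<\dots<\alpha_r<\beta_r$, and for $a\in\R^r$ put
\[
R_a(x):=\sum_{i=1}^r a_i\Bigl(\frac1{x-\alpha_i}-\frac1{x-\beta_i}\Bigr).
\]
Let $W\subset\R^r$ be a subspace of codimension $\le p$, where $p\ge1$ and
$r\ge3p$. Then there is an $a\in W\setminus\{0\}$ such that
\begin{equation}\label{eq:good}
a_iR_a(x)\ge0\qquad\text{for }\alpha_i<x<\beta_i,\quad i=1,\dots,r.
\end{equation}
\end{lemma}

\begin{proof}
We have $k:=\dim W\ge2r/3\ge2$. The functions
\[
v_i(a):=a_i\int_{\alpha_i}^{\beta_i}
\max\{0,-a_iR_a(x)\}\,(x-\alpha_i)(\beta_i-x)\,dx
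\]
are continuous and odd in $a$. Moreover, $v_i(a)\ne0$ exactly when
\eqref{eq:good} fails for the index $i$, and then $v_i(a)$ has the sign of $a_i$.
By the Borsuk--Ulam theorem there is a unit vector $a\in W$ with
\[
\sum_{i=1}^r v_i(a)\,i^l=0,\qquad l=0,\dots,k-2.
\]
Suppose that not all $v_i(a)$ vanish. Then the sequence $(v_i(a))_i$ has at least
$k-1$ sign changes, since otherwise some polynomial $P$ of degree $\le k-2$ would
satisfy $P(i)v_i(a)>0$ whenever $v_i(a)\ne0$. Hence \eqref{eq:good} fails for at
least $k$ indices, and $(a_i)_i$ has at least $k-1$ sign changes.

Let $a_i\ne0$. As $x$ approaches either endpoint of $(\alpha_i,\beta_i)$, the
function $a_iR_a(x)$ tends to $+\infty$ from the inside and to $-\infty$ from the
outside. So $R_a$ has at least two zeros in each interval in which
\eqref{eq:good} fails. It also has a zero in $(\beta_i,\alpha_j)$ whenever $i<j$,
$a_ia_j<0$, and $a_l=0$ for $i<l<j$. These zeros are distinct, and their number
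is at least
\[
2k+(k-1)\ge2r-1.
\]
But $R_a\not\equiv0$ has at most $2r$ poles, all simple, and is $O(x^{-2})$ at
infinity. It therefore has at most $2r-2$ finite zeros. This contradiction shows
that all $v_i(a)$ vanish.
\end{proof}

The following setting covers all the classes in Theorem~\ref{thm:sections}. A
non-zero $f\in\R_n[x]$ is regarded as having $n-\deg f$ zeros at $\infty$. Let
$(\varphi_s)_{s\in\R}$ be a non-trivial one-parameter group of M\"obius
automorphisms of the upper half-plane, let $h>0$, and put $\varphi:=\varphi_h$.
If the group is periodic, we assume that $nh$ is smaller than its least period.
If $y\in\overline\R:=\R\cup\{\infty\}$ is not a fixed point of the group, its
\emph{rod} is the arc $\{\varphi_s(y):-h<s<0\}$.

Let $\mathcal C$ consist of $0$ and of all $f\in\R_n[x]$ with $n$ zeros in
$\overline\R$ whose non-fixed zeros are simple and have pairwise disjoint rods. A
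string of $f$ is a maximal sequence $y,\varphi(y),\dots,\varphi^{l-1}(y)$ of
non-fixed zeros. The class $\mathcal C$ is closed. So is the subclass of
polynomials with at most $r$ strings (with $0$ included), because a limit of
strings is again a progression under $\varphi$ or collapses to a fixed point.

The group $x\mapsto x+s$ gives $\mathcal M_n(h)$. The group $x\mapsto e^sx$, with
$h=\log(1/q)$, gives $\overline{\mathcal R}_n(q)$. The rotations about $i$ give
$(\Tb_n(\lambda)\cap\SI_n)\cup\{0\}$, by means of the isomorphism
\[
\SI_n\to\R_n[x],\qquad F\mapsto(x+i)^nF\Bigl(\frac{x-i}{x+i}\Bigr).
\]

\begin{theorem}\label{thm:segment}
Let $p\ge1$, let $f\in\mathcal C\setminus\{0\}$ have at least $3p$ strings, and let
$U\subset\R_n[x]$ be a subspace of codimension $\le p$. Then there is a
$g\in U\setminus\R f$ such that $f+tg\in\mathcal C$ for all real $t$ close to $0$.
The same holds for the class $\overline{\mathcal N}_n(q)$.
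\end{theorem}

\begin{proof}
Let $r$ be the number of strings. The closed rods of a string fill a closed arc
without fixed points, and the arcs of different strings are disjoint. A real
M\"obius change of variable acts linearly on $\R_n[x]$ and conjugates the group.
We may thus assume that $\deg f=n$ and that the arcs are bounded intervals
$[\alpha_i,\beta_i]$, ordered as in Lemma~\ref{lem:signs}.

The generator $X(x):=\partial_s\varphi_s(x)|_{s=0}$ is a polynomial
$c_0+c_1x+c_2x^2$. It has a constant sign $\epsilon_i$ on $[\alpha_i,\beta_i]$.
Put
\[
X(x,y):=c_0+c_1\frac{x+y}2+c_2xy,\qquad
K(x,y):=\frac{X(x,y)}{x-y}=\frac{X(x)}{x-y}-\frac{X'(x)}2.
\]
Write $\varphi(x)=(Ax+B)/(Cx+D)$ with $AD-BC=1$. Polarizing the identity
$X(\varphi(x))=X(x)/(Cx+D)^2$, we see that applying $\varphi$ to both variables
divides $X(x,y)$ by $(Cx+D)(Cy+D)$. The same is true of $x-y$. Hence
$K(\varphi(x),y)=K(x,\varphi^{-1}(y))$.

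For $a\in\R^r$ define
\[
P_a(x):=\sum_{i=1}^r a_i\epsilon_i\sum_{y\text{ in the $i$-th string}}K(x,y),
\qquad g_a:=fP_a.
\]
The function $P_a$ is bounded at $\infty$ and has the residue $a_i|X(y)|$ at a
point $y$ of the $i$-th string. Thus $g_a\in\R_n[x]$, and $g_a\notin\R f$ for
$a\ne0$. In $P_a(\varphi(x))-P_a(x)$ the sum over each string telescopes, and we
obtain
\begin{equation}\label{eq:telescope}
P_a(\varphi(x))-P_a(x)=\sum_{i=1}^ra_i\bigl(K(x,\alpha_i)-K(x,\beta_i)\bigr)
=X(x)R_a(x).
\end{equation}
Choose $a\ne0$ by Lemma~\ref{lem:signs}, applied to $W=\{a:g_a\in U\}$, and put
$g:=g_a$.

Let $t\ne0$ be small. The zeros of $f$ that are not poles of $P_a$ remain zeros of
$f+tg=f(1+tP_a)$, with the same multiplicities. Each pole $y$ is replaced by a
nearby simple real zero $y(t)\ne y$, at which
\begin{equation}\label{eq:level}
P_a(y(t))=-1/t.
\end{equation}
This accounts for all $n$ zeros. Rods with disjoint closures stay disjoint. So we
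only have to consider two neighbors $y$ and $\tilde y=\varphi(y)$ in the $i$-th
string, where $a_i\ne0$, and to show that
\begin{equation}\label{eq:gap}
\epsilon_i\bigl(\tilde y(t)-\varphi(y(t))\bigr)\ge0.
\end{equation}

The residues of $a_iP_a$ at $y$ and $\tilde y$ are positive. By \eqref{eq:level},
the differences $y(t)-y$ and $\tilde y(t)-\tilde y$ therefore have the same sign.
Since $\varphi$ increases near $y$, the points $\varphi(y(t))$ and $\tilde y(t)$
lie in a common one-sided neighborhood of $\tilde y$, in which $a_iP_a$ is
strictly decreasing. Hence $\tilde y(t)-\varphi(y(t))$ has the sign of
\[
a_i\bigl(P_a(\varphi(y(t)))-P_a(\tilde y(t))\bigr)=X(y(t))\,a_iR_a(y(t)),
\]
where we have used \eqref{eq:level} and \eqref{eq:telescope}. Since $y$ is not the
last point of its string, it lies in the open interval $(\alpha_i,\beta_i)$, and
so does $y(t)$. Now \eqref{eq:gap} follows from \eqref{eq:good}.

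Zeros at fixed points of the group have not been moved, and the others have been
moved only slightly. The argument therefore applies to
$\overline{\mathcal N}_n(q)$ as well.
\end{proof}

The model for this perturbation is the theorem of M.~Riesz that $f+tf'$ belongs to
$\mathcal M_n(h)$ together with $f$ (cf.\ \cite{bks}).

\section{Minimal Polynomials for a Linear Functional}\label{sec:minimal}

Fix a Euclidean norm on $V$. By a \emph{cone} we mean a closed set
$\mathcal X\subset V$ with $\R\mathcal X=\mathcal X$ that contains a non-zero
element. A real linear map $\Lambda:V\to\C$ is \emph{zero-free} on $\mathcal X$ if
it does not vanish on $\mathcal X\setminus\{0\}$. In that case we call $F$
\emph{$\Lambda$-minimal} in $\mathcal X$ if it minimizes $|\Lambda(F)|/\|F\|$ on
$\mathcal X\setminus\{0\}$. Such an $F$ exists by compactness.

\begin{lemma}\label{lem:min}
If $F$ is $\Lambda$-minimal in $\mathcal X$, then there is no $G\notin\R F$ such
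that $\Lambda(G)\in\R\Lambda(F)$ and $F+tG\in\mathcal X$ for all real $t$ close
to $0$.
\end{lemma}

\begin{proof}
Otherwise write $\Lambda(G)=c\Lambda(F)$ and $H:=G-cF\ne0$. Then $\Lambda(H)=0$
and
\[
\frac{F+tG}{1+ct}=F+\frac t{1+ct}\,H.
\]
So $F\pm sH\in\mathcal X$ for small $s>0$. At both points $\Lambda$ has the value
$\Lambda(F)$, and one of them has a larger norm than $F$.
\end{proof}

\begin{corollary}\label{cor:min}
Let $\mathcal C$ be as in Theorem~\ref{thm:sections}, and let $W\subset V$ be a
subspace of codimension $d$. A $\Lambda$-minimal element of $\mathcal C\cap W$ has
at most $3d+2$ strings. In particular, a $\Lambda$-minimal element of $\mathcal C$
has at most two strings.
\end{corollary}

\begin{proof}
If $F$ is such an element, then $U:=\{G\in W:\Lambda(G)\in\R\Lambda(F)\}$ has
codimension $\le d+1$. Apply Theorem~\ref{thm:segment} and Lemma~\ref{lem:min}.
\end{proof}

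\begin{proof}[Proof of Theorem~\ref{thm:sections}]
For (1), apply Corollary~\ref{cor:min} to the evaluation at a point off $\T$ or
off $\R$, respectively.

For (2), let $c$ be a boundary point of the range, which is compact. Choose
$c_\nu\to c$ outside the range. The map $\Lambda_1-c_\nu\Lambda_0$ is zero-free on
$\mathcal C$, so it has a minimal element $F_\nu$ of norm $1$ with at most two
strings. Comparison with a polynomial at which $\Lambda_1/\Lambda_0=c$ shows that
$(\Lambda_1-c_\nu\Lambda_0)(F_\nu)\to0$. Any limit point of $(F_\nu)$ is as
required.
\end{proof}

\begin{lemma}\label{lem:cont}
Let $\mathcal A\subset\mathcal X$ be cones. Suppose that, for every $\Lambda$ that
is zero-free on $\mathcal X$, the $\Lambda$-minimal elements of $\mathcal X$ lie
in $\mathcal A$. Let $\Lambda_\rho:V\to\C$, $0\le\rho\le1$, be a continuous family
of real linear maps that are zero-free on $\mathcal A$. If $\Lambda_0$ is
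zero-free on $\mathcal X$, then so is every $\Lambda_\rho$.
\end{lemma}

\begin{proof}
By compactness there is a $\delta>0$ with $|\Lambda_\rho(F)|\ge\delta\|F\|$ for
all $\rho$ and all $F\in\mathcal A$. The minimum of $|\Lambda_\rho(F)|/\|F\|$ on
$\mathcal X\setminus\{0\}$ is continuous in $\rho$ and positive at $\rho=0$. By
hypothesis it is either $0$ or at least $\delta$. Hence it is never $0$.
\end{proof}

For Theorem~\ref{thm:main}(2) we need a larger cone, obtained by choosing one zero
anywhere in each of $n$ closed rods. Let $n\ge2$. The cone $\mathcal K$ consists
of $0$ and of the polynomials in $\SI_n$ with zeros
$e^{i\theta_1},\dots,e^{i\theta_n}$ for which there are real numbers $y_j$ with
\begin{equation}\label{eq:K}
y_j-\lambda\le\theta_j\le y_j,\qquad y_{j+1}\ge y_j+\lambda,\qquad j\in\Z.
\end{equation}
Here both sequences are extended by $\theta_{j+n}=\theta_j+2\pi$ and
$y_{j+n}=y_j+2\pi$.

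\begin{lemma}\label{lem:K}
\leavevmode
\begin{enumerate}
\item If $F\in\SI_n$ has $n$ zeros on $\T$, of which $n-1$ are
$\lambda$-separated, then $F\in\mathcal K$.
\item If $F$ is $\Lambda$-minimal in $\mathcal K$, then its zeros are of the form
$(S_{n-1}(\xi),\eta)$ with $\xi,\eta\in\T$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Arrange the $\theta_j$ in non-decreasing order. Then
$\theta_j-\theta_l\ge(j-l-1)\lambda$ for $0\le j-l<n$. Since $n\lambda<2\pi$, this
holds for all $l\le j$. Hence $y_j:=\sup_{l\le j}(\theta_l+(j-l)\lambda)$
satisfies \eqref{eq:K}.

(2) Among the sequences $(y_j)$ that satisfy \eqref{eq:K}, choose one for which
the points $e^{iy_j}$ form as many strings as possible. Put
$t_j:=y_j-\theta_j\in[0,\lambda]$. If a string consists of a single $y_j$, we move
$y_j$ slightly so that $0<t_j<\lambda$. If $y_l,\dots,y_k$ is a longer string,
then $t_l<\lambda$ and $t_k>0$, for otherwise we could split the string by
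decreasing $y_l$ or increasing $y_k$. Every string therefore contains an index $j$
of one of the following two kinds:
\[
\text{(a)}\quad 0<t_j<\lambda;\qquad\qquad
\text{(b)}\quad t_j=0,\quad t_{j+1}=\lambda,\quad y_{j+1}=y_j+\lambda.
\]
In both cases one zero at $e^{i\theta_j}$ can be moved a little in either
direction without violating \eqref{eq:K}. In case (b) we have
$\theta_j=\theta_{j+1}$, and we either decrease $\theta_j$ or increase
$\theta_{j+1}$.

Suppose that there are two such indices modulo $n$. They belong to different
points of $\T$, and the two zeros can be moved independently. Write $F=F_0P$,
where $P\in\SI_2$ has these two zeros. The zeros of any element of $\SI_2$ close
to $P$ lie on $\T$, close to those of $P$. So $\mathcal K$ contains a neighborhood
of $F$ in the three-dimensional space $F_0\,\SI_2$. This space contains a
$G\notin\R F$ with $\Lambda(G)\in\R\Lambda(F)$, contrary to Lemma~\ref{lem:min}.

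Hence there is only one such index $j$, and only one string, say $y_1,\dots,y_n$.
Since $t_1<\lambda$ and $t_n>0$, it follows that $t_l=0$ for $1\le l<j$ and
$t_l=\lambda$ for $j<l\le n$. The numbers $\theta_l$ with $l\ne j$ are thus
$y_1,\dots,y_{n-1}$.
\end{proof}

\section{Separated Points in the Unit Disk}\label{sec:disk}

We write $F_\pm(z):=F(e^{\pm i\lambda/2}z)$ and $\tau:=e^{in\lambda/2}$. Note that
$\Im\tau>0$.

\begin{lemma}\label{lem:descr}
A polynomial $F\in\C_n[z]$ with $F(0)=1$ belongs to $\mathcal S_n(\lambda)$ if,
and only if, it has no zeros in $\D$ and
\begin{equation}\label{eq:halfplane}
\Im\bigl(\tau F_-(z)/F_+(z)\bigr)>0,\qquad z\in\D.
\end{equation}
\end{lemma}

Inequality \eqref{eq:halfplane} is the definition of
$z^nF(1/z)\in\overline{\mathcal D}_n(\lambda)$ in \cite{lam14}, where it is noted
that the zeros of such polynomials lie in $\Db$.

\begin{proof}
We may assume $F=F_\w$ with $\w\in\Db^{\,n}$. For
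$J:=\{e^{i\theta}:|\theta|<\lambda/2\}$, integration of the Poisson kernel gives
\[
\pi\omega(z,J)=\lambda/2+\arg(1-e^{-i\lambda/2}z)-\arg(1-e^{i\lambda/2}z),
\qquad z\in\D.
\]
So $\pi u$ is an argument of $\tau F_-/F_+$, where
$u(z):=\sum_j\omega(w_jz,J)$. The function $u$ is positive, bounded, and harmonic,
and $u(0)=n\lambda/2\pi<1$. Thus \eqref{eq:halfplane} is equivalent to $u<1$ in
$\D$, and by the maximum principle to $u\le1$. At every $\zeta\in\T$ the lower
radial limit of $u$ is at least $\sum_j\omega(w_j,\bar\zeta J)$, and with finitely
many exceptions the radial limit equals this sum. Hence $u\le1$ is equivalent to
\eqref{eq:sep}.
\end{proof}

The passage from the circle to the disk uses the polynomials $F^*+\zeta F$, as in
\cite{lam14}.

\begin{lemma}\label{lem:disk}
Let $\Lambda_\rho$, $0\le\rho\le1$, be a continuous family of linear functionals
on $\C_n[z]$ without zeros on $\Tb_n(\lambda)$, and let $\Lambda_0(F)=cF(0)$. Then
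$\Lambda_1$ has no zero on $\mathcal S_n(\lambda)$.
\end{lemma}

\begin{proof}
Let $F=F_\w\in\mathcal S_n(\lambda)$. If one $w_j$ lies on $\T$, then
\eqref{eq:sep}, applied to an arc containing it, shows that all of them do. In
that case $F\in\Tb_n(\lambda)$.

Otherwise $F^*/F$ is a Blaschke product with the zeros $\bar w_j$. Its argument is
strictly increasing on $\T$, and along an arc $J$ it increases by
$2\pi\sum_j\omega(\bar w_j,J)$. This is less than $2\pi$ if $J$ is shorter than
$\lambda$. Hence $F^*+\zeta F\in\Tb_n(\lambda)$ for all $\zeta\in\T$, and
consequently $|\Lambda_\rho(F^*)|\ne|\Lambda_\rho(F)|$ for all $\rho$. Since
$|F^*(0)|<1=F(0)$, continuity gives $|\Lambda_1(F^*)|<|\Lambda_1(F)|$.
\end{proof}

\section{The Coincidence Theorem and Suffridge's Convolution Theorem}
\label{sec:coincidence}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may subtract a constant from $\Phi$. It is therefore enough to assume that
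$\Phi$ vanishes at none of the special points listed in the theorem, and to prove
$\Phi(\w)\ne0$. Define $\Lambda$ by \eqref{eq:phi} and put
$\Lambda_\rho(F):=\Lambda(F(\rho z))$, so that $\Lambda_\rho(F_\x)=\Phi(\rho\x)$.
The origin is a special point in both cases. Hence $\Lambda_0(F)=cF(0)$ with
$c\ne0$. The zeros of $F_\x$, $\x\in\T^n$, are the points $\bar x_j$, and
conjugation affects neither separation nor strings.

(1) Let $\x\in\T^n$ be $\lambda$-separated with at most two strings. By
assumption the polynomial $\zeta\mapsto\Phi(\zeta\x)$ has no zeros on $\T$. The
number of its zeros in $\D$ therefore stays constant if we rotate one string
until it joins the other. In the final position this number is $0$, again by
assumption. So $\Phi(\rho\x)\ne0$ for $0\le\rho\le1$.

Now apply Lemma~\ref{lem:cont} to $\mathcal X=(\Tb_n(\lambda)\cap\SI_n)\cup\{0\}$
and its subcone of polynomials with at most two strings. This is possible by
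Corollary~\ref{cor:min}. It follows that no $\Lambda_\rho$ has a zero on
$\Tb_n(\lambda)$, and Lemma~\ref{lem:disk} gives $\Phi(\w)\ne0$.

(2) First let $m=n-1\ge1$. By assumption each $\Lambda_\rho$ is zero-free on the
cone of polynomials in $\SI_n$ with zeros $(S_{n-1}(\xi),\eta)$, $\xi,\eta\in\T$.
By Lemmas~\ref{lem:cont} and~\ref{lem:K} it is zero-free on $\mathcal K$, and
hence
\[
\Lambda_\rho\bigl((1-\eta z)E\bigr)\ne0\qquad
\text{for }E\in\Tb_{n-1}(\lambda),\ \eta\in\T.
\]
Thus $|\Lambda_\rho(zE)|\ne|\Lambda_\rho(E)|$. Starting from $\rho=0$, we get
$|\Lambda_\rho(zE)|<|\Lambda_\rho(E)|$ for all $\rho$. The functionals
$E\mapsto\Lambda_\rho((1-w_nz)E)$ on $\C_{n-1}[z]$ therefore satisfy the
hypotheses of Lemma~\ref{lem:disk}, and $\Phi(\w)\ne0$ follows.

This proves (2) for $m=n-1\ge1$. For a general $m\ge1$, apply that case to the
first $m+1$ variables, and then Theorem~\ref{thm:walsh} to the last $n-m$
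variables. The case $m=0$ is Theorem~\ref{thm:walsh}.
\end{proof}

Suffridge's theorem has not been used so far. It follows from
Theorem~\ref{thm:main}(2) by the partial fraction argument that underlies
Ruscheweyh's convolution lemma (cf.\ \cite{lam12,rusch82}).

\begin{proof}[Derivation of Theorem~\ref{thm:suff}]
Let $n\ge2$ and $F(0)=g(0)=1$. Put $G:=Q_n*g$, $A:=Q_{n-1}*g$, and
$B:=(zQ_{n-1})*g$. From
\begin{equation}\label{eq:Qpm}
(Q_n)_\pm=(1+\tau^{\pm1}z)\,Q_{n-1}
\end{equation}
we get $G_\pm=A+\tau^{\pm1}B$, and so
$\Im(\tau G_-\overline{G_+})=(|A|^2-|B|^2)\Im\tau$. By Lemma~\ref{lem:descr} we
have $|B|<|A|$ in $\D$, and Schwarz's lemma gives $|B(z)|\le|z||A(z)|$. For fixed
$\zeta\in\D$ the functional $P\mapsto(P*g)(\zeta)$ therefore does not vanish at
$(1-\eta z)Q_{n-1}(\xi z)$ for $\xi,\eta\in\Db$. By Theorem~\ref{thm:main}(2) it
does not vanish at $(1-\eta z)E$ for $E\in\Tb_{n-1}(\lambda)$ and $\eta\in\Db$.
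That is, $|(zE)*g|<|E*g|$ in $\D$.

Write $F_+=F_\x=(1-x_jz)E_j$ and $M(u):=(\tau-\bar\tau u)/(1-u)$. The function $M$
maps $\D$ onto the upper half-plane. The rational function $\tau F_-/F_+$
satisfies \eqref{eq:halfplane} and is real on $\T$ away from its poles. By the
Herglotz formula it equals $\sum_jp_jM(x_jz)$ with $p_j\ge0$ and $\sum_jp_j=1$.
Thus $\tau F_-=\sum_jp_j(\tau-\bar\tau x_jz)E_j$. For $H:=F*g$ we conclude that
$H_+\ne0$ in $\D$ and that
\[
\frac{\tau H_-}{H_+}=\sum_{j=1}^np_j\,M\Bigl(x_j\frac{(zE_j)*g}{E_j*g}\Bigr)
\]
has positive imaginary part there. So $H\in\mathcal S_n(\lambda)$. Its $n$-th
coefficient has modulus $1$, and hence $H\in\Tb_n(\lambda)$.
\end{proof}

Next we show that the second alternative in Theorem~\ref{thm:main}(1) is needed
whenever $n\ge3$. The coefficients of $Q_n$ are non-zero (they are quotients of
products of the numbers $\sin(j\lambda/2)$, $1\le j\le n$), so we can choose $g$
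with $Q_n*g=(1+z)^n$. The polynomial $E:=(1-z)Q_{n-1}$ belongs to
$\Tb_n(\lambda)$. By \eqref{eq:Qpm} it is a linear combination of $(Q_n)_+$ and
$(Q_n)_-$ with non-zero coefficients $c_+$ and $c_-$. Hence
\[
E*g=c_+(1+e^{i\lambda/2}z)^n+c_-(1+e^{-i\lambda/2}z)^n.
\]
The quotient $(1+e^{i\lambda/2}z)/(1+e^{-i\lambda/2}z)$ maps $\D$ onto an open
half-plane bounded by a line through $0$. For $n\ge3$ this half-plane contains an
$n$-th root of $-c_-/c_+$. So $(E*g)(\zeta)=0$ for some $\zeta\in\D$. The
functional $P\mapsto(P*g)(\zeta)$ vanishes at $E$, but its value at $Q_n(\xi z)$,
$\xi\in\Db$, is $(1+\xi\zeta)^n\ne0$.

\section{Starlike and Convex Mappings as a Limit Case}\label{sec:limit}

That starlike functions are limits of polynomials with separated zeros was
discovered by Suffridge \cite{suffridge}. We need a version that keeps track of
the strings. The gaps between the strings become the atoms of the measure $\mu$.

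\begin{lemma}\label{lem:limit}
Let $\beta>0$ and $\lambda_n:=2\pi/(n+\beta)$.
\begin{enumerate}
\item Every $f\in\Pi_\beta$ is the limit in $\HD$ of polynomials
$F_n\in\Tb_n(\lambda_n)$ with $F_n(0)=1$.
\item If $E_n\in\Tb_n(\lambda_n)$, $E_n(0)=1$, and each $E_n$ has at most $r$
strings, then a subsequence of $(E_n)$ converges to an element of $\Pi_\beta^r$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $F=F_\x\in\Tb_n(\lambda_n)$. The closed arcs of length $\lambda_n$ centered at
the $x_j$ have disjoint interiors. Their complement has length $\beta\lambda_n$
and consists of as many arcs as $F$ has strings. Let $\mu_F$ be arc length on this
complement, divided by $\lambda_n$. It has mass $\beta$. Put $p_k:=\sum_jx_j^k$.
Since $x^k$ has mean $0$ on $\T$ for $k\ge1$,
\[
\int x^k\,d\mu_F=-p_k\,\frac{\sin(k\lambda_n/2)}{k\lambda_n/2}.
\]
If $k\lambda_n\le\pi$, this gives $|p_k|\le\pi\beta/2$. Otherwise $|p_k|\le n<2k$.
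Now
\[
\log F(z)=-\sum_{k\ge1}p_k\frac{z^k}k,\qquad
\log f_\mu(z)=\sum_{k\ge1}\Bigl(\int x^k\,d\mu\Bigr)\frac{z^k}k.
\]
By dominated convergence, $\mu_{F_n}\to\mu$ weakly implies $F_n\to f_\mu$ in
$\HD$, and the same holds along subsequences. This proves (2), since every weak
limit point of $(\mu_{E_n})$ is supported by at most $r$ points.

For (1) it suffices, by density and a diagonal argument, to treat a measure $\mu$
with masses $m_l>0$ at points $e^{it_l}$, where
$t_1<\dots<t_r<t_{r+1}:=t_1+2\pi$. For large $n$ choose positive integers $n_l$
with sum $n$ and $n_l/n\to(t_{l+1}-t_l)/2\pi$. Starting at $e^{it_1}$, lay out a
gap of length $m_1\lambda_n$, then $n_1$ arcs of length $\lambda_n$, then a gap of
length $m_2\lambda_n$, and so on. This fills $\T$ exactly. The midpoints of the
$n$ arcs define a polynomial $F_n$ with $\mu_{F_n}\to\mu$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:slit}]
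Let $f\in\Pi_\beta$ and choose $F_n\to f$ as in Lemma~\ref{lem:limit}(1).

(1) After subtracting a multiple of the evaluation at $0$, we may assume
$\Lambda(f)=0$. By Theorem~\ref{thm:main}(1) we have
$\Lambda(F_n)=\Lambda(E_n(\rho_nz))$, where $\rho_n\in[0,1]$ and
$E_n\in\Tb_n(\lambda_n)$ has at most two strings and satisfies $E_n(0)=1$.
Lemma~\ref{lem:limit}(2) yields $f_0\in\Pi_\beta^2$ and $\rho\in[0,1]$ with
\begin{equation}\label{eq:dilated}
\Lambda(f_0(\rho z))=0.
\end{equation}

It remains to remove the dilation. Suppose that $\Lambda$ has no zero on
$\Pi_\beta^2$. For $g\in\Pi_\beta^2$ the function $\zeta\mapsto\Lambda(g(\zeta z))$
is continuous on $\Db$, analytic in $\D$, and has no zeros on $\T$. Since
$\Pi_\beta^2$ is connected, the number $N$ of its zeros in $\D$ does not depend on
$g$. The closed curves
\[
\T\ni\zeta\mapsto\Lambda\bigl((1-\zeta z)^{-t}(1-z)^{t-\beta}\bigr),
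\qquad0\le t\le\beta,
\]
all avoid $0$. For $t=\beta$ the winding number is $N$, and for $t=0$ the curve is
constant. Thus $N=0$, which contradicts \eqref{eq:dilated}.

(2) The subspace $\{F\in\SI_n:\Lambda(F)=F(0)\Lambda(F_n)\}$ has real codimension
$\le2k$ and contains a non-zero multiple of $F_n$. By
Theorem~\ref{thm:sections}(1) there is an $E_n\in\Tb_n(\lambda_n)$ with at most
$6k+2$ strings such that $E_n(0)=1$ and $\Lambda(E_n)=\Lambda(F_n)$. Now apply
Lemma~\ref{lem:limit}(2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:op}]
The test functions belong to the respective classes (for $Q_n(\xi z)$ this follows
from Lemma~\ref{lem:descr}). So the conditions are necessary.

Conversely, suppose that $Lf\notin\mathcal G$ for some $f$ in the class. Then
there are $\Lambda$ and $c$ such that $\Lambda(Lf)=c$, while $\Lambda\ne c$ on
$\mathcal G$. We must find a test function at which $\Lambda\circ L$ takes the
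value $c$. In (3) it is provided by Theorem~\ref{thm:main}(1). In (2) it is
provided by Theorem~\ref{thm:slit}(1), applied to $g\mapsto\Lambda(L[zg])$.

In (1) put
\[
I[g](z):=f(0)g(0)+f'(0)\int_0^zg(\zeta)\,d\zeta.
\]
The functional $\Lambda\circ L\circ I$ takes the value $c$ at $f'/f'(0)\in\Pi_2$.
By Theorem~\ref{thm:slit}(1) it does so at some
\[
g(z)=(1-xz)^{\gamma-1}(1-yz)^{-\gamma-1},\qquad
x,y\in\T,\quad x\ne y,\quad0\le\gamma\le1.
\]
Up to an affine map of the image, $I[g]$ equals $((1-xz)/(1-yz))^\gamma$ if
$\gamma>0$, and $\log((1-xz)/(1-yz))$ if $\gamma=0$. These functions map $\D$
conformally onto a sector of opening $\gamma\pi$ and onto a strip, respectively.
\end{proof}

Finally, one atom does not suffice in Theorem~\ref{thm:slit}(1), even if it is
allowed to move into the disk. Let $c$ be a positive zero of the Bessel function
$J_{(\beta-1)/2}$, let $(\beta)_k:=\beta(\beta+1)\cdots(\beta+k-1)$, and put
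$\Lambda(\sum a_kz^k):=\sum a_kc^k/(\beta)_k$. Then
$\Lambda((1-xz)^{-\beta})=e^{cx}\ne0$ for all $x\in\Db$, whereas
\[
\Lambda\bigl((1+z^2)^{-\beta/2}\bigr)
=\sum_{k=0}^\infty\frac{(-c^2/4)^k}{k!\,\bigl(\frac{\beta+1}2\bigr)_k}=0.
\]
For $\beta=2$ the operator $f\mapsto\Lambda(f')z$ thus sends every conformal map
onto a disk or half-plane to a convex mapping, but it annihilates the strip
mapping $\arctan z$.

\begin{thebibliography}{99}

\bibitem{bb} J.~Borcea and P.~Br\"and\'en, \emph{P\'olya--Schur master theorems
for circular domains and their boundaries}, Ann. of Math. (2) \textbf{170} (2009),
465--492.

\bibitem{bks} P.~Br\"and\'en, I.~Krasikov, and B.~Shapiro, \emph{Elements of
P\'olya--Schur theory in finite difference setting}, arXiv:1204.2963.

\bibitem{bmw} L.~Brickman, T.~H. MacGregor, and D.~R. Wilken, \emph{Convex hulls
of some classical families of univalent functions}, Trans. Amer. Math. Soc.
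\textbf{156} (1971), 91--107.

\bibitem{drs} S.~Debus, C.~Riener, and R.~Schabert, \emph{Slices of stable
polynomials and connections to the Grace--Walsh--Szeg\H{o} theorem},
arXiv:2402.05905.

\bibitem{fan} K.~Fan, \emph{A generalization of Tucker's combinatorial lemma with
topological applications}, Ann. of Math. (2) \textbf{56} (1952), 431--437.

\bibitem{grace} J.~H. Grace, \emph{The zeros of a polynomial}, Proc. Cambridge
Philos. Soc. \textbf{11} (1902), 352--357.

\bibitem{lam11} M.~Lamprecht, \emph{An extension of Suffridge's convolution
theorem}, Comput. Methods Funct. Theory \textbf{11} (2011).

\bibitem{lam12} M.~Lamprecht, \emph{Suffridge's convolution theorem for
polynomials and entire functions having only real zeros}, arXiv:1210.1102.

\bibitem{lam14} M.~Lamprecht, \emph{Suffridge's convolution theorem for
polynomials with zeros in the unit disk}, arXiv:1405.3682.

\bibitem{lr} J.~Leake and N.~Ryder, \emph{Connecting the $q$-multiplicative
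convolution and the finite difference convolution}, arXiv:1712.02499.

\bibitem{ps} G.~P\'olya and I.~J. Schoenberg, \emph{Remarks on de la Vall\'ee
Poussin means and convex conformal maps of the circle}, Pacific J. Math.
\textbf{8} (1958), 295--334.

\bibitem{rahman} Q.~I. Rahman and G.~Schmeisser, \emph{Analytic theory of
polynomials}, Clarendon Press, Oxford, 2002.

\bibitem{rs} C.~Riener and R.~Schabert, \emph{Linear slices of hyperbolic
polynomials and positivity of symmetric polynomial functions}, arXiv:2203.08727.

\bibitem{rusch75} St.~Ruscheweyh, \emph{Duality for Hadamard products with
applications to extremal problems for functions regular in the unit disc}, Trans.
Amer. Math. Soc. \textbf{210} (1975), 63--74.

\bibitem{rusch82} St.~Ruscheweyh, \emph{Convolutions in geometric function
theory}, Presses de l'Universit\'e de Montr\'eal, 1982.

\bibitem{rss} St.~Ruscheweyh and T.~Sheil-Small, \emph{Hadamard products of
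schlicht functions and the P\'olya--Schoenberg conjecture}, Comment. Math. Helv.
\textbf{48} (1973), 119--135.

\bibitem{sheil78} T.~Sheil-Small, \emph{The Hadamard product and linear
transformations of classes of analytic functions}, J. Analyse Math. \textbf{34}
(1978), 204--239.

\bibitem{suffridge} T.~J. Suffridge, \emph{Starlike functions as limits of
polynomials}, Advances in complex function theory, Lecture Notes in Math.,
vol.~505, Springer, 1976, pp.~164--203.

\bibitem{walsh} J.~L. Walsh, \emph{On the location of the roots of certain types
of polynomials}, Trans. Amer. Math. Soc. \textbf{24} (1922), 163--180.

\end{thebibliography}

\end{document}
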